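# Lemonade with Fewer Ingredients: Short Proofs for Information Design under Adverse Selection

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kartik and Zhong (2026) determine which payoffs can arise in posted-price trade with interdependent values as the traders' information varies. The answers are three nested triangles. This paper gives simpler proofs under the same assumptions. The largest triangle comes from three single-price equilibria and a public lottery. These become sequential equilibria on any fine price grid once the buyer is sometimes warned of bad news. The middle triangle, including unique implementation, comes from pooling one interval of buyer quantiles. The smallest comes from an extreme-point argument that needs no discretization.

## 1. Introduction

**Motivation.** When a seller's cost depends on the buyer's value, what each side knows affects both whether they trade and who gains. Kartik and Zhong (2026), henceforth KZ, show that the resulting payoffs nevertheless have a simple description. The buyer gets at least zero, the two parties share at most the gains from trade, and the seller gets at least a certain floor. Restrictions on information only move the floor.

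Much of KZ's argument is spent on case distinctions, atoms and approximation. This paper shows that most of that work can be avoided by choosing different constructions.

**Summary of results.** KZ name Theorems 1/1\* and 2 as their main theorems. I prove these in full, together with their Theorem 3, and keep their numbering.

- *Theorems 1 and 1\** concern unrestricted information. KZ's proof of Theorem 1 is already short, and mine is only slightly simpler. The substantial part is Theorem 1\*, the version for sequential equilibrium. There I warn the buyer, with suitable probability, when the seller has bad news. A seller with bad news then never gains by imitation, whatever the shape of costs, and one construction covers every environment.
- *Theorem 2* concerns a buyer who learns nothing from the price. I rank the buyer's signals and pool a single interval of ranks. One inequality then yields both optimality of the intended price and uniqueness of payoffs.
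- *Theorem 3* concerns a fully informed buyer. Two perturbations show that the relevant extreme points have the needed property, for an arbitrary prior.

No lemma of KZ is used. The outside tools are the quantile transform, basic facts about weak convergence and, for Theorem 3 only, Choquet's theorem.

**Related literature.** The theorems are KZ's, and so are several ingredients of my proofs. These are pessimistic off-path beliefs, a rare seller type who trembles more than the other, and the tuning of that type's probability to put a posterior mean on the grid. For Theorem 2, I also follow their plan of choosing the set of trades, then the price, and then pooling buyers at that price. The warning, the interval form of the pool and the perturbations in Appendix D are where I depart from them. I know of no other proofs of these theorems with interdependent values.

With constant cost, Makris and Renou (2023) obtain a counterpart of Theorem 1, also through pessimistic beliefs. Roesler and Szentes (2017) obtain the triangle for an uninformed seller. Bergemann, Brooks and Morris (2015) obtain the triangle for a fully informed buyer. From that paper I take the idea of decomposing the prior into extreme points of the set of markets in which a given price is optimal, which they apply to finitely many values. They also implement corners and then convexify.

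Pooling an interval of quantiles is familiar from ironing (Myerson, 1981; Kleiner, Moldovanu and Strack, 2021). Semicontinuity of optimal revenue is studied by Hart and Reny (2019), on whom KZ rely; I prove the case needed here directly. Durvasula and Roughgarden (2026) study how rare pessimistic seller signals limit gains from trade in sequential equilibrium. Like the last step of Appendix B, they bound the buyer's valuation below by the one following the worst seller signal.

Section 2 sets out the model, Section 3 states the theorems and explains the constructions, and Section 4 compares the proofs. The Appendices contain the complete arguments.

## 2. Model

### 2.1. Primitives

Buyer's value $v$ has distribution $\mu$, with compact support $V\subset\mathbb R$ and $\underline v=\min V<\max V=\overline v$. Seller's cost $c(v)$ is continuous and satisfies $c(v)\le v$. Write $\mathbb Ec$ for $\mathbb E[c(v)]$. The gains from trade are $S=\mathbb Ev-\mathbb Ec>0$.

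An *information structure* is a joint distribution of $(t_s,t_b,v)$ under which $v\sim\mu$. The signals lie in complete separable metric spaces. Seller observes $t_s$ and posts a price $p\in\mathbb R$. Buyer observes $(t_b,p)$ and decides whether to buy. A sale gives Buyer $v-p$ and Seller $p-c(v)$. Otherwise both get zero.

### 2.2. Strategies and Equilibria

Both players may randomize. *Equilibrium* means weak perfect Bayesian equilibrium: Seller's strategy is a best response, Buyer acts optimally after every $(t_b,p)$ given a belief on $V$, and these beliefs obey Bayes' rule on path. Beliefs are *price independent* if, at every price, Buyer's belief is the conditional distribution of $v$ given $t_b$.

A *grid of size* $\Delta$ is a finite set of prices with gaps at most $\Delta$, minimum at most $\underline v$ and maximum at least $\overline v$. A grid and an information structure with finitely many signals define a finite game. In it, Nature draws $(t_s,t_b)$ and payoffs are conditional expectations given that pair. *Sequential equilibrium* (Kreps and Wilson, 1982) refers to this game.

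### 2.3. Implementable Payoffs and Classes of Information Structures

Let $\Pi$ be the set of ex-ante payoff pairs $(\pi_b,\pi_s)$ arising in some equilibrium under some information structure. Let $\Pi^*$ be the subset arising with price-independent beliefs. Three further subsets of $\Pi^*$ restrict the information structure:

- $\Pi^*_{us}$ (uninformed Seller): $t_s$ is constant.
- $\Pi^*_{mb}$ (more-informed Buyer): $t_s$ and $v$ are independent given $t_b$.
- $\Pi^*_{fb}$ (fully informed Buyer): $t_b=v$.

By definition, $\Pi^*_{us}\cup\Pi^*_{fb}\subset\Pi^*_{mb}\subset\Pi^*\subset\Pi$.

For $r\le S$, define the triangle
$$
\mathcal T(r)=\{(\pi_b,\pi_s):\ \pi_b\ge0,\ \pi_s\ge r,\ \pi_b+\pi_s\le S\}.
$$
Its corners are $(0,S)$, $(0,r)$ and $(S-r,r)$.

## 3. Main Results

### 3.1. All Information Structures

Let $\underline\pi=\max\{\underline v-\mathbb Ec,\,0\}$, and note that $\underline\pi<S$.

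**Theorem 1.** $\Pi=\mathcal T(\underline\pi)$.

*Proof.* See Appendix A.

Each corner is an equilibrium payoff of the game without information. Seller posts one price, and Buyer meets any other price with the belief that $v=\underline v$. Sequential equilibrium does not allow that belief when Seller knows nothing, so the next theorem needs more.

An *$\varepsilon$-net* of $\Pi$ is a subset of $\Pi$ that comes within distance less than $\varepsilon$ of every point of $\Pi$.

**Theorem 1\*.** *For every $\varepsilon>0$ there is $\Delta>0$ with the following property. For every grid of size $\Delta$, there is a finite information structure whose set of sequential-equilibrium payoffs is an $\varepsilon$-net of $\Pi$.*

*Proof.* See Appendix B.

Pessimistic beliefs can be justified by a rare Seller type $L$ who has bad news about $v$. The difficulty is that $L$ may want to imitate the ordinary type $H$, depending on how their costs compare. Imitation would in turn change Buyer's valuation at $H$'s price.

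So let Buyer be warned of $L$ with probability $1-\theta$. Imitation now succeeds with probability at most $\theta$, and for small $\theta$ type $L$ prefers a sure sale at a low price. Since $\theta>0$, an unwarned Buyer can still attribute any unexpected price to $L$. Type $H$ therefore faces essentially the game of Theorem 1.

### 3.2. More-Informed Buyer and Price-Independent Beliefs

Let $\underline\pi^{us}=\inf\{\pi_s:(\pi_b,\pi_s)\in\Pi^*_{us}\}$.

**Theorem 2.**

1. $\Pi^*=\Pi^*_{mb}=\Pi^*_{us}$.
2. $\Pi^*_{us}=\{(\pi_b,\pi_s)\in\Pi:\pi_s\ge\underline\pi^{us}\}$.
3. *If $(\pi_b,\pi_s)\in\Pi^*_{us}$ and $\pi_s>\underline\pi^{us}$, then under some information structure with an uninformed Seller, $(\pi_b,\pi_s)$ is the only payoff pair of equilibria with price-independent beliefs.*

*Proof.* See Appendix C.

The restriction on beliefs in part 3 is KZ's standing convention for this theorem.

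The construction starts from the Buyer signal that is worst for Seller and ranks its realizations by posterior mean. It then chooses three numbers in turn. A cutoff rank $a$ makes the trades above $a$ generate surplus $\pi_b+\pi_s$. A price $p$ divides that surplus as required. Finally, a rank $b$ makes the average value on $[a,b)$ equal to $p$. Pooling $[a,b)$ makes $p$ acceptable to all ranks above $a$, and leaves Seller no other attractive price.

### 3.3. Fully Informed Buyer

Let $\underline\pi^{fb}=\sup_p\int_{v\ge p}(p-c(v))\,\mu(dv)$.

**Theorem 3.** $\Pi^*_{fb}=\{(\pi_b,\pi_s)\in\Pi:\pi_s\ge\underline\pi^{fb}\}$.

*Proof.* See Appendix D.

Fix a price $p^*$ that is optimal under the prior, and consider all distributions under which it is optimal. At an extreme point of this set, the lowest and highest values in the support are optimal prices too. Splitting the prior into such extreme points holds Seller to $\underline\pi^{fb}$, while she remains willing either to serve everyone or to leave Buyer nothing.

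## 4. Discussion

### 4.1. Comparison of the Proofs

| Theorem | KZ's proof | Present proof |
|---|---|---|
| 1 | Seller mixes between two prices that leave her indifferent. | Three single-price equilibria and a lottery. |
| 1\* | An auxiliary proposition, with two cases according to the sign of $c(\underline v)-\mathbb Ec$ and a reduction when $\underline v$ is not an atom. Prices are then moved onto the grid, with error estimates for each case. | One construction, placed on the grid from the start, with no cases. |
| 2 | A threshold atom is split and a fraction of the upper tail is pooled. Separate lemmas handle informed Sellers and uniqueness. Attainment of the floor is cited. | One pooled interval. Informed Sellers and uniqueness follow from the same profit bounds. Attainment is proved. |
| 3 | Discretization, an induction on the support, three lemmas on weak limits and a cited continuity theorem. | Choquet's theorem and two perturbations. |

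### 4.2. Scope

The signal constructed for Theorem 2 is a garbling of the initial one, so KZ's observation that garbling reaches all higher Seller payoffs is preserved. I do not address their informal remark on the D1 refinement, their auxiliary result for grids that vary with the target payoff, or the extensions in their Section 4. None of these is part of the four theorems.

# Appendices

## A. Proof of Theorem 1

*Necessity.* Under any belief, Buyer accepts prices below $\underline v$ and rejects prices above $\overline v$. Hence $\pi_s\ge\underline\pi$. His beliefs are correct on path and he can reject, so $\pi_b\ge0$. Since $v\ge c(v)$, also $\pi_b+\pi_s\le S$.

*Sufficiency.* Give neither player information, and let $(p,\alpha)$ be one of
$$
(\mathbb Ev,\ 1),\qquad(\mathbb Ev,\ \underline\pi/S),\qquad(\mathbb Ec+\underline\pi,\ 1).
$$
Seller posts $p$. At $p$, Buyer keeps his prior and accepts with probability $\alpha$. This is optimal because $p\le\mathbb Ev$, with equality if $\alpha<1$. At any other price he believes $v=\underline v$, and accepts exactly when the price is at most $\underline v$.

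Seller earns $\alpha(p-\mathbb Ec)\ge\underline\pi$, and no deviation earns more than $\underline\pi$. These three equilibria yield the corners of $\mathcal T(\underline\pi)$. A publicly observed lottery over them, independent of $v$, yields any other point. ∎

## B. Proof of Theorem 1\*

*Step 1: Bad news.* For $\gamma\in(0,1)$, let
$$
\mu_L=(1-\gamma)\,\mu(\,\cdot\mid v<\underline v+\gamma)+\gamma\mu .
$$
Let $\ell$ and $k_L$ be the means of $v$ and $c(v)$ under $\mu_L$. Since $\mu_L\ge\gamma\mu$, we have $\ell>\max\{\underline v,k_L\}$. Fix $\gamma$ small enough that $\ell<\min\{\mathbb Ev,\ \underline v+\varepsilon/4\}$. Note that $\mu_L$ has a bounded density with respect to $\mu$.

*Step 2: Information.* Given a grid of size $\Delta$, let $q$ be its highest price strictly below $\ell$, and $h$ its lowest price strictly above $\mathbb Ev$. Put
$$
\eta=\frac{h-\mathbb Ev}{h-\ell},\qquad
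\mu_H=\frac{\mu-\eta\mu_L}{1-\eta},\qquad
k_H=\int c\,d\mu_H,\qquad
\theta=\frac{q-k_L}{h-k_L}.
$$
As $\Delta\to0$, uniformly over grids, $q\to\ell$, $h\to\mathbb Ev$, $\eta\to0$ and $k_H\to\mathbb Ec$. So for small $\Delta$, the measure $\mu_H$ is a probability measure, $h>k_H$, $q>\max\{\underline v,k_L\}$ and $0<\theta<1$. By the choice of $\eta$, the mean of $\mu_H$ is exactly $h$.

The following information structure has value marginal $\mu$.

| Seller's signal | Buyer's signal | Probability | Distribution of $v$ |
|---|---|---|---|
| $H$ | unwarned | $1-\eta$ | $\mu_H$ |
| $L$ | unwarned | $\eta\theta$ | $\mu_L$ |
| $L$ | warned | $\eta(1-\theta)$ | $\mu_L$ |

*Step 3: Three sequential equilibria.* Let $p_0$ be the lowest grid price that is at least $\max\{\ell,k_H\}$, so that $q<p_0\le h$. Let $(p,\alpha)$ be one of
$$
(h,\ 1),\qquad\Big(h,\ \frac{p_0-k_H}{h-k_H}\Big),\qquad(p_0,\ 1).
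$$
Type $H$ posts $p$ and type $L$ posts $q$. An unwarned Buyer who sees $p$ believes that Seller is $H$, and accepts with probability $\alpha$. At every other information set, Buyer believes that Seller is $L$, and accepts exactly when the price is at most $q$. There are four things to check.

- *Buyer.* Under the first belief his valuation is $h\ge p$, with equality if $\alpha<1$. Under the second it is $\ell$, and $q$ is the highest grid price below $\ell$.
- *Type $H$.* She earns $\alpha(p-k_H)\ge p_0-k_H$. Any other price earns at most $\max\{q-k_H,0\}\le p_0-k_H$.
- *Type $L$.* She earns $q-k_L>0$. Lower prices earn less, and higher prices other than $p$ are rejected. Price $p$ earns $\theta\alpha(p-k_L)\le\theta(h-k_L)=q-k_L$.
- *Consistency.* Let $L$ tremble uniformly over the grid with probability $1/n$, and let $H$ do so with probability $1/n^2$. As $n\to\infty$, Bayes' rule gives the stated beliefs. Buyer's trembles affect no belief.

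Conditional on $H$, payoffs are $\big(\alpha(h-p),\ \alpha(p-k_H)\big)$. Conditional on $L$ they are bounded, and $L$ has probability $\eta\to0$. Thus, as $\Delta\to0$, the three payoff pairs converge to the corners of $\mathcal T(r)$, where
$$
r=\max\{\ell-\mathbb Ec,\,0\}\in[\underline\pi,\ \underline\pi+\varepsilon/4].
$$
Fix $\Delta$ small enough that, for every grid of size $\Delta$, each pair is within $\varepsilon/2$ of the corresponding corner of $\mathcal T(\underline\pi)$.

*Step 4: A lottery.* Choose $N$ so that every point of $\mathcal T(\underline\pi)$ is at distance less than $\varepsilon/2$ from an average of $N$ corners, with repetitions allowed. Add to both signals a common, independent, uniform draw from $\{1,\dots,N\}$.

The new game consists of $N$ copies of the old one that share no information set. Playing any of the three equilibria in each copy is therefore a sequential equilibrium. Hence every point of $\Pi=\mathcal T(\underline\pi)$ is at distance less than $\varepsilon$ from a sequential-equilibrium payoff.

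Finally, every sequential-equilibrium payoff lies in $\Pi$. The bounds $\pi_b\ge0$ and $\pi_b+\pi_s\le S$ hold as before. Buyer's valuation is at least $\ell>q$ under every belief, so Seller can secure $q-\mathbb Ec>\underline v-\mathbb Ec$. She can also secure zero, because the highest grid price covers every possible cost. ∎

## C. Proof of Theorem 2

Call a random variable $x$, jointly distributed with $v$, an *estimate* if $\mathbb E[v\mid x]=x$. Define
$$
R_x(p)=\mathbb E\big[(p-c(v))\mathbf 1_{x\ge p}\big],\qquad
R^{>}_x(p)=\mathbb E\big[(p-c(v))\mathbf 1_{x>p}\big],\qquad
R^*_x=\sup_pR_x(p)\ge0 .
$$
Profit is surplus minus Buyer's rent:
$$
R^{>}_x(p)=\mathbb E\big[(v-c(v))\mathbf 1_{x>p}-(x-p)^+\big].\tag{1}
$$
The same identity holds for $R_x$ with $\mathbf 1_{x\ge p}$. In particular, $R^>_x\le R_x$. Also $R^>_x(q)\to R_x(p)$ as $q\uparrow p$, by dominated convergence. Hence
$$
R_x^*=\sup_pR^>_x(p).\tag{2}
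$$

**Lemma C.1.** *Consider an equilibrium with price-independent beliefs, and let $x=\mathbb E[v\mid t_b]$. Posting $p$ regardless of her signal earns Seller between $R^>_x(p)$ and $R_x(p)$. Thus $\pi_s\ge R^*_x$, with equality if Seller is uninformed.*

*Proof.* Buyer accepts if $x>p$ and rejects if $x<p$. At a signal with $x=p$, a sale earns $\mathbb E[v-c(v)\mid t_b]\ge0$. This gives the bounds, and (2) gives the rest. ∎

**Lemma C.2.** *Some estimate minimizes $R^*_x$.*

*Proof.* Estimates correspond to the laws of $(x,v)$ on $[\underline v,\overline v]\times V$ under which $v\sim\mu$ and $\mathbb E[(v-x)\varphi(x)]=0$ for all continuous $\varphi$. This set of laws is nonempty and weakly closed, hence compact. Since $v-c(v)$ is continuous and nonnegative, the integrand in (1) is bounded and lower semicontinuous. So $R^>_x(p)$ is lower semicontinuous in the law, and by (2) so is $R^*_x$. ∎

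**Lemma C.3.** *Let $x$ be an estimate, $r=R^*_x$ and $(\pi_b,\pi_s)\in\mathcal T(r)$. With Seller uninformed and Buyer observing a suitable garbling of $x$, some equilibrium with price-independent beliefs yields $(\pi_b,\pi_s)$. If $\pi_s>r$, all of them do.*

*Proof.* If $\pi_b+\pi_s=0$, then $r=0$, and it suffices that Buyer observe $x$ and Seller post a price above $\overline v$. So assume $\pi_b+\pi_s>0$.

*Ranks.* Let $F$ be the distribution function of $x$, let $\xi$ be an independent uniform variable on $[0,1]$, and put $u=(1-\xi)F(x-)+\xi F(x)$. Then $u$ is uniform on $[0,1)$ and $x=m(u)$ almost surely, where $m$ is the nondecreasing, right-continuous quantile function of $x$. Since $u$ depends only on $(x,\xi)$, we have $\mathbb E[v\mid u]=m(u)$. Put $k(u)=\mathbb E[c(v)\mid u]\le m(u)$.

For every $w\in[0,1)$,
$$
\int_w^1\big(m(w)-k(u)\big)\,du\ \le\ R_x(m(w))\ \le\ r.\tag{3}
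$$
Indeed, any rank $u<w$ counted in $R_x(m(w))$ has $m(u)=m(w)$, and so contributes $m(u)-k(u)\ge0$.

*The pool.* Since $\int_0^1(m-k)\,du=S$, continuity gives $a\in[0,1)$ with $\int_a^1(m-k)\,du=\pi_b+\pi_s$. Define $p$ by the first of the following equations; the second then follows:
$$
\int_a^1(p-k)\,du=\pi_s,\qquad\int_a^1(m-p)\,du=\pi_b.\tag{4}
$$
Because $\pi_s\ge r$, inequality (3) at $w=a$ gives $m(a)\le p$.

Let $b$ be the largest point of $[a,1]$ with $\int_a^b(m-p)\,du\le0$. This integral equals zero, by continuity if $b<1$ and by $\pi_b\ge0$ if $b=1$. Maximality of $b$ and monotonicity of $m$ give $m>p$ on $(b,1)$, and hence $m\ge p$ on $[b,1)$.

Let Buyer observe $u$, except that all ranks in $[a,b)$ are reported as $a$. His posterior mean is
$$
y(u)=\begin{cases}p,&u\in[a,b),\\ m(u),&\text{otherwise.}\end{cases}
$$
This function is nondecreasing and right-continuous. Also $y(a)=p$, even when $a=b$, since then $m(a)\le p\le m(b)$.

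*Other prices.* For any price $q$,
$$
R_y(q)\le r\qquad\text{or}\qquad R_y(q)=\pi_s-(1-a)(p-q)\ \text{ with }q\le p.\tag{5}
$$
To see this, consider the set $\{u:y(u)\ge q\}$. If it is empty, then $R_y(q)=0\le r$. Otherwise it is an interval $[w,1)$ with $q\le y(w)$. If $w=a$, (4) gives the second alternative. If $w\ne a$, then $w\notin[a,b)$ because $y$ is constant there. So $y(w)=m(w)$, and (3) gives the first alternative.

*Equilibrium.* Let Seller post $p$. Let Buyer accept $p$ exactly when $u\ge a$, and accept any other price $q$ exactly when $y\ge q$. He is acting optimally under price-independent beliefs. By (4) the payoffs are $(\pi_b,\pi_s)$, and by (5) no deviation earns Seller more than $\pi_s$.

*Uniqueness.* By Lemma C.1, every equilibrium with price-independent beliefs gives Seller the same payoff $R_y^*$, which is therefore $\pi_s$. If $\pi_s>r$, then (5) gives $R_y(q)<\pi_s$ for all $q\ne p$. So Seller posts $p$ almost surely. However Buyer breaks ties, he receives $\mathbb E(y-p)^+=\int_a^1(m-p)\,du=\pi_b$. ∎

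*Proof of Theorem 2.* Let $r$ be the minimum in Lemma C.2. A constant estimate shows that $r\le S$. Lemma C.3 gives the first inclusion below, and Lemma C.1 with Theorem 1 gives the last:
$$
\mathcal T(r)\subset\Pi^*_{us}\subset\Pi^*_{mb}\subset\Pi^*\subset\mathcal T(r).
$$
All these sets are therefore equal, and $\underline\pi^{us}=r$. Since $\Pi^*\subset\Pi=\mathcal T(\underline\pi)$, parts 1 and 2 follow. Part 3 is the last assertion of Lemma C.3. ∎

## D. Proof of Theorem 3

For a nonzero finite measure $\nu$ on $V$, let
$$
R_\nu(p)=\int_{v\ge p}(p-c(v))\,d\nu=\int\big[(v-c(v))\mathbf 1_{v\ge p}-(v-p)^+\big]\,d\nu .
$$
Define $R^>_\nu$ likewise with $v>p$. As in Appendix C, $R^>_\nu(p)$ is lower semicontinuous in $\nu$, and $\sup R^>_\nu=\sup R_\nu$. The second expression above shows that $R_\nu(p)$ is upper semicontinuous in $p$ and in $\nu$.

Call a price *optimal for* $\nu$ if it maximizes $R_\nu$. Let $\underline v_\nu$ and $\overline v_\nu$ be the endpoints of the support of $\nu$. Prices below $\underline v_\nu$ earn less than $R_\nu(\underline v_\nu)$, and prices above $\overline v_\nu$ earn $0\le R_\nu(\overline v_\nu)$. So $[\underline v_\nu,\overline v_\nu]$ contains an optimal price, and optimality need only be checked against that interval.

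Fix $p^*$ optimal for $\mu$. Let $K$ be the set of probability measures on $V$ for which $p^*$ is optimal. It is defined by the weakly closed linear conditions $R_\nu(p^*)\ge R^>_\nu(p)$, $p\in\mathbb R$. Thus $K$ is convex, compact and metrizable.

**Lemma D.1.** *If $\nu$ is an extreme point of $K$, then $\underline v_\nu$ and $\overline v_\nu$ are optimal for $\nu$.*

*Proof.* Write $M=R_\nu(p^*)$. Suppose an endpoint is not optimal. I find a bounded Borel $f$, not $\nu$-almost everywhere constant, such that $p^*$ is optimal for $(1+\delta f)\nu$ whenever $|\delta|$ is small. Then $\nu$ is a proper convex combination of the normalizations of $(1\pm\delta f)\nu$, which contradicts extremality. Any such perturbation preserves the support and changes profits by $O(\delta)$, uniformly on $[\underline v_\nu,\overline v_\nu]$.

*The lower endpoint.* If $\underline v_\nu$ is not optimal, upper semicontinuity gives $w>\underline v_\nu$ with $\sup_{p\le w}R_\nu(p)<M$. Then $p^*>w$. Also $\overline v_\nu>w$, since some price in $[\underline v_\nu,\overline v_\nu]$ is optimal. So $f=\mathbf 1_{v<w}$ is not almost everywhere constant. It leaves profits at prices $p\ge w$ unchanged, and for small $|\delta|$ lower prices still earn less than $M$.

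*The upper endpoint.* If $z=\overline v_\nu$ is not optimal, no higher price is optimal either. Let $\hat p<z$ be the highest optimal price. There is $w\in[\hat p,z)$ with
$$
\sup_{p>w}R_\nu(p)<M\qquad\text{and}\qquad\nu([w,z))>0 .
$$
If $\nu((\hat p,z))>0$, take $w>\hat p$ close enough to $\hat p$ and use upper semicontinuity on $[w,z]$. Otherwise take $w=\hat p$. Then higher prices earn at most $R_\nu(z)<M$, and $\hat p$ must be an atom because $R_\nu(\hat p)>R_\nu(z)$.

Since $z$ is in the support, the restriction of $\nu$ to $[w,z]$ is not a point mass. So there is a bounded $f$, not almost everywhere zero, that vanishes off $[w,z]$ and has $\int f\,d\nu=0$. This perturbation changes the profit at every price $p\le w$, including $p^*$, by the same amount $-\delta\int cf\,d\nu$. For small $|\delta|$, prices in $(w,z]$ remain worse than $p^*$. ∎

*Proof of Theorem 3.* Lemma C.1 with $x=v$ gives $\pi_s\ge\underline\pi^{fb}$ on $\Pi^*_{fb}$. By Theorem 1, it remains to implement $\mathcal T(\underline\pi^{fb})$.

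Choquet's theorem states that every point of a metrizable compact convex subset of a locally convex space is the barycenter of a Borel probability measure concentrated on its extreme points (Phelps, 2001, Section 3). So $\mu=\int\nu\,Q(d\nu)$ for some $Q$ concentrated on the extreme points of $K$.

Draw $\nu$ from $Q$ and $v$ from $\nu$. Seller observes $\nu$. Buyer observes $v$ and accepts exactly the prices $p\le v$. By Lemma D.1, both $\nu\mapsto\underline v_\nu$ and $\nu\mapsto\overline v_\nu$ are optimal pricing rules. They are semicontinuous, hence Borel. Each earns
$$
\int R_\nu(p^*)\,Q(d\nu)=R_\mu(p^*)=\underline\pi^{fb}.
$$
The first always sells, and yields $(S-\underline\pi^{fb},\underline\pi^{fb})$. The second leaves Buyer nothing, and yields $(0,\underline\pi^{fb})$. Revealing $v$ to Seller yields $(0,S)$.

Buyer's strategy and beliefs are the same in all three cases. A lottery over them that only Seller observes therefore implements any point of $\mathcal T(\underline\pi^{fb})$. ∎
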